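\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Localization for Gevrey potentials by counting poles]{Anderson localization for quasi-periodic Schr\"odinger operators with Gevrey potential: a short proof by counting poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

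\begin{abstract}
We consider the discrete Schr\"odinger operator with potential $\lambda v(x+n\omega)$, where $\omega$ is Diophantine and $v$ is a Gevrey function with no flat point. S.~Klein proved that at large disorder the Lyapunov exponent is positive, that it and the integrated density of states are weakly H\"older continuous, and that Anderson localization holds for almost every such frequency. We give a short, self-contained proof of this theorem. The passage from one scale to the next uses only a Neumann series, the argument principle and Cauchy's formula. The avalanche principle, estimates on averages of subharmonic functions, Cartan's lemma and semi-algebraic geometry are not needed.
\end{abstract}

\maketitle

\section{Introduction and statements}

Let $\T=\R/2\pi\Z$, with normalized Lebesgue measure denoted by $\mes$ or $dx$. Given a function $v:\T\to\R$, a phase $x\in\T$, a frequency $\omega\in\T$ and a disorder $\lambda\in\R$, we study the operator $H(x)=H_{\omega,\lambda}(x)$ on $\ell^2(\Z)$ given by
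\begin{equation}\label{op}
(H(x)\psi)_a=-(\Delta\psi)_a+\lambda v(x+a\omega)\psi_a,\qquad (\Delta\psi)_a=\psi_{a+1}+\psi_{a-1}.
\end{equation}
There are three hypotheses.

\begin{itemize}
\item Diophantine condition: $\omega\in DC_{\kappa,\tau}$ for some $\kappa>0$, $\tau\ge1$. This means
\begin{equation}\label{DC}
\|k\omega\|:=\dist(k\omega,2\pi\Z)\ge\kappa k^{-\tau}\qquad\text{for all }k\ge1 .
\end{equation}
\item Gevrey regularity: $v\in G^s(\T)$ for some $s>1$. In terms of Fourier coefficients, there are $M,\rho>0$ such that
\begin{equation}\label{GC}
|\hat v(k)|\le Me^{-\rho|k|^{1/s}}\qquad\text{for all }k\in\Z .
\end{equation}
\item Transversality:
\begin{equation}\label{TC}
\text{for each $x\in\T$ there is $j\ge1$ with } v^{(j)}(x)\ne0 .
\end{equation}
\end{itemize}

\begin{definition}\rm
\emph{Anderson localization} means that the spectrum is pure point and every eigenfunction decays exponentially.
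\end{definition}

\begin{definition}\rm
The \emph{transfer matrices} and the \emph{Lyapunov exponent} are
\[
M_N(x,E)=\prod_{j=N}^{1}\begin{pmatrix}\lambda v(x+j\omega)-E&-1\\1&0\end{pmatrix},\quad
L(E)=\lim_{N\to\infty}\frac1N\int_\T\log\|M_N(x,E)\|\,dx .
\]
\end{definition}

\begin{definition}\rm
The \emph{integrated density of states} (IDS) $\cN(E)$ is the limiting proportion of eigenvalues below $E$ of the restrictions of $H(x)$ to long intervals. It is the distribution function of the probability measure $\mu$ defined by
\begin{equation}\label{dos}
\mu(I)=\int_\T\|\chi_I(H(x))\delta_0\|^2\,dx ,
\end{equation}
and the Thouless formula states that $L(E)=\int\log|E-E'|\,d\mu(E')$. See \cite{DF} for both facts.
\end{definition}

We prove the following.

\begin{theorem}\label{main}
Assume that $v$ satisfies \eqref{GC} and \eqref{TC}. There is a constant $C_0=C_0(v,\kappa,\tau)$ such that the following hold whenever $|\lambda|\ge\lambda_0:=e^{2C_0}$.

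{\rm(P)} For all $\omega\in DC_{\kappa,\tau}$ and all $E\in\R$,
\[
L(E)\ge\log|\lambda|-C_0\ge\tfrac12\log|\lambda|>0 .
\]

{\rm(C)} For all $\omega\in DC_{\kappa,\tau}$ and all real $E,E'$ with $0<t:=|E-E'|<1$,
\[
|L(E)-L(E')|+|\cN(E)-\cN(E')|\le C\,e^{-\frac15|\log t|^{1/2}},\qquad C=C(v,\kappa,\tau).
\]

{\rm(AL)} For each $x_0\in\T$, the operator $H_{\omega,\lambda}(x_0)$ satisfies Anderson localization for a.e.\ $\omega\in DC_{\kappa,\tau}$.
\end{theorem}

\begin{remark}\rm
This contains the main theorem of Klein \cite[Theorem 1.1]{K1}. The frequencies there satisfy $\|k\omega\|>\kappa k^{-1}(\log(1+k))^{-3}$, so they belong to $DC_{\kappa/3,2}$. The lower bound there is $\frac14\log|\lambda|$, and the modulus of continuity is $Ce^{-c|\log t|^\eta}$ on compact intervals, with absolute constants $c,\eta$. We do not treat the second, nonperturbative theorem of \cite{K1}, which concerns $s<2$.
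\end{remark}

The earlier results closest to ours are these.

\textbf{-} In 1991, E.~Sorets and T.~Spencer \cite{SS} proved positivity of $L$ at large disorder for nonconstant analytic $v$. They avoided resonances by moving the phase into the complex plane.

\textbf{-} In 1997, L.~H.~Eliasson \cite{E} obtained pure point spectrum for a.e.\ phase and transversal Gevrey potentials, by a KAM scheme.

\textbf{-} In 2000 and 2001, J.~Bourgain, M.~Goldstein and W.~Schlag \cite{BG,GS1,BGS} derived localization and regularity of $L$ and $\cN$, for analytic $v$, from large deviation theorems (LDT) for transfer matrices.

\textbf{-} In 2003, S.~Klein \cite{K1} carried this method over to Gevrey potentials by truncating the Fourier series of $v$ at each scale. He later treated several variables \cite{K2}. His inductive step combines an estimate on Diophantine averages of subharmonic functions, the avalanche principle, and a lemma that upgrades a weak deviation bound to a subexponential one. For the initial step and for localization he refers to \cite{BGS} and to the semi-algebraic arguments of \cite{BG,B2}.

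\textbf{-} In 2026, H.~Cao, Y.~Shi and Z.~Zhang \cite{CSZ} proved localization at a fixed Diophantine frequency and H\"older continuity of the IDS for analytic $v$ at large disorder. Extending a method of Bourgain \cite{B1}, they follow the complex zeros of finite-volume determinants through the scales, using Schur complements and a construction of resonant clusters. Such zeros are also central in \cite{GS2}.

\textbf{-} Also in 2026, J.~Xu and S.~Zhang \cite{XZ} constructed Gevrey potentials for which $L$ is discontinuous in the energy. So (C) is not a consequence of Gevrey regularity alone.

\medskip

Our induction is on Green's functions of the truncated potential at complex phases. The statement at scale $n$ is that the Green's function decays unless the phase is very close to one of $n^C$ points. To estimate it at a phase $z_0$ and at a much larger scale $N$, we draw a small circle around $z_0$ on which \emph{every} box of scale $n$ is good. On this circle, columns of the small Green's functions form an approximate inverse for the large box. The same approximate inverse bounds the number of poles inside the circle, and by the Diophantine condition the bound is $n^{C}$, with no factor of $N$. Cauchy's formula then carries the estimate, including the off-diagonal decay, from the circle to its center. Resonant boxes never have to be analyzed.

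Several ingredients are borrowed. The truncation is from \cite{K1}. Patching Green's functions of small boxes goes back to Fr\"ohlich and Spencer \cite{FS}, and the use of polynomial complexity with a Diophantine condition to show that resonances are few is familiar from \cite{B2}. Counting poles of a resolvent by Rouch\'e's theorem and then applying the maximum principle is a device used by Karpeshina and Shterenberg \cite{KS} in a different problem; the matrix form of Rouch\'e's theorem is due to Gohberg and Sigal \cite{GoS}. The derivation of (AL) from the LDT follows \cite{BG}, except that a determinant replaces the Milnor--Thom bound. What we have not found in the literature is the pole count through the approximate inverse (Lemmas \ref{poles} and \ref{ind}), which is what makes the induction short. Beyond textbook analysis, we quote only \eqref{dos}, the Thouless formula and Shnol's theorem.

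Section 2 sets up the truncations and norms. Section 3 contains a lemma on holomorphic matrices. In Section 4 we prove the LDT and deduce (P). In Section 5 we prove (C) and (AL).

\section{Notation and general setup}

Replacing $(v,\lambda)$ by $(-v,-\lambda)$ if necessary, we assume $\lambda\ge1$. Put $\eps=1/\lambda$ and
\[
\cH(x)=\eps H(x)=\diag\big(v(x+a\omega)\big)-\eps\Delta .
\]
The energy $E$ for $\cH$ corresponds to the energy $\lambda E$ for $H$. Energies are always real. Let $\Lambda_N=[-N,N]\cap\Z$, and let $\cH_N(x)$ be the restriction of $\cH(x)$ to $\Lambda_N$. Unless we say otherwise, \emph{large} means beyond a threshold that depends only on $v,\kappa,\tau$. In particular, it does not depend on $\lambda$, $\omega$ or $E$.

Fix an integer $p>\max(s,\tau)$ and set
\[
d_N=N^p,\qquad v_N(z)=\sum_{|k|\le d_N}\hat v(k)e^{ikz},\qquad B=e^2\sum_{k}|\hat v(k)| .
\]
By \eqref{GC}, for large $N$,
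\begin{equation}\label{tail}
e^2\sum_{|k|>d_N}|\hat v(k)|\le e^{-N}.
\end{equation}
Hence $|v-v_N|\le e^{-N}$ on $\R$. If $|\Im z|\le2/d_N$ and $|k|\le d_N$, then $|e^{ikz}|\le e^2$. So for $n$ large and $N\ge n$,
\begin{equation}\label{trunc}
|v_N(z)|\le B,\qquad |v_N(z)-v_n(z)|\le e^{-n}\qquad\text{if }|\Im z|\le 2/d_N .
\end{equation}

For $z\in\C$ define the following matrix on $\Lambda_N$, with its determinant and inverse:
\[
A_N(z)=\diag\big(v_N(z+a\omega)-E\big)-\eps\Delta,\qquad f_N=\det A_N,\qquad G_N=A_N^{-1}.
\]
We display $\omega$ and $E$ only when they vary. For large $N$ the function $v_N$ is not constant, so all diagonal entries tend to infinity as $\Im z\to\infty$, and $f_N\not\equiv0$. As $f_N$ is a trigonometric polynomial of degree at most $(2N+1)d_N$, we get, counting multiplicity,
\begin{equation}\label{zeros}
\#\{z\in\C/2\pi\Z: f_N(z)=0\}\le2(2N+1)d_N\le d_N^2 .
\end{equation}
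We also note that for any diagonal matrix $W$ on $\Lambda_N$, the adjugate satisfies
\begin{equation}\label{corner}
\adj(W-\eps\Delta)(-N,N)=\eps^{2N}.
\end{equation}

For $\gamma\ge0$ and a matrix $A$ indexed by a finite interval of $\Z$, let
\[
\|A\|_\gamma=\Big(\sum_{a,b}e^{2\gamma|a-b|}|A(a,b)|^2\Big)^{1/2}.
\]
This norm increases with $\gamma$ and dominates the operator norm. It is submultiplicative, by the triangle inequality for $|a-b|$ and Cauchy--Schwarz. For diagonal $W$ we have $\|WA\|_\gamma\le\|W\|\,\|A\|_\gamma$. The Neumann series shows that
\begin{equation}\label{neumann}
\|AQ-I\|_\gamma\le\tfrac12\quad\Longrightarrow\quad A\text{ is invertible and }\|A^{-1}\|_\gamma\le2\|Q\|_\gamma .
\end{equation}

Finally, $\cD_N\supset DC_{\kappa,\tau}$ denotes the set of $\omega$ that satisfy the inequality in \eqref{DC} for $1\le k\le2N$.

\section{Poles of the inverse of a holomorphic matrix}

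An approximate inverse on a circle controls the true inverse at the center, with a loss that depends on the number of poles of the approximate inverse.

\begin{lemma}\label{poles}
Let $D$ be an open disc with center $z_0$ and radius $r\le\frac12$. Let $A(z)$, $Y(z)$ be entire matrix functions indexed by a finite interval $\Lambda$, and let $\varphi_b(z)$, $b\in\Lambda$, be entire functions with no zeros on $\partial D$. Put $Q=Y\diag(\varphi_b)^{-1}$. Assume that
\begin{enumerate}
\item[(i)] $\|AQ-I\|_\gamma\le\frac12$ and $\|Q\|_\gamma\le X$ on $\partial D$;
\item[(ii)] $\Phi:=\prod_b\varphi_b$ has at most $k$ zeros in $D$, counted with multiplicity;
\item[(iii)] $\det A$ has no zero with $|z-z_0|<\delta$, where $0<\delta\le1$.
\end{enumerate}
Then $\|A(z_0)^{-1}\|_\gamma\le2X\delta^{-k}$.
\end{lemma}

\begin{proof}
Let $R=AQ-I$. On $\partial D$ we have
\[
\det A\cdot\det Y=\Phi\cdot\det(I+R).
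\]
For $0\le t\le1$ the function $\det(I+tR)$ does not vanish on $\partial D$, so $\det(I+R)$ has winding number zero. By the argument principle, the entire function $\det A\cdot\det Y$ has as many zeros in $D$ as $\Phi$. Hence $\det A$ has $k'\le k$ zeros $z_1,\dots,z_{k'}$ in $D$, listed with multiplicity.

Let $P(z)=\prod_i(z-z_i)$. By Cramer's rule, $PA^{-1}$ is holomorphic near $\overline D$. On $\partial D$ we have $|P|\le(2r)^{k'}\le1$, and $\|A^{-1}\|_\gamma\le2X$ by \eqref{neumann}. Cauchy's formula gives $|P(z_0)|\,\|A(z_0)^{-1}\|_\gamma\le2X$. Finally, $|P(z_0)|\ge\delta^{k}$ by (iii).
\end{proof}

\section{Large deviation theorem}

Fix $\lambda,\omega,E$ and a number $\gamma\ge0$, and put $\gamma_N=\gamma+N^{-1/5}$. We will prove the following statement by induction on $N$.

\medskip
\noindent$(*_N)$\quad\emph{There is a set $Z_N\subset\C/2\pi\Z$ of at most $d_N^2$ points such that, whenever $|\Im z|\le1/d_N$ and $\dist(z,Z_N)\ge e^{-\sqrt N}$, the matrix $A_N(z)$ is invertible and}
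\[
\|G_N(z)\|_{\gamma_N}\le e^{N^{3/4}} .
\]

\begin{lemma}[The inductive step]\label{ind}
Let $n$ be large and $d_n^{15}\le N<d_{n+1}^{15}$. Assume that $\omega\in\cD_N$ and $\eps e^{\gamma+1}\le1$. Then $(*_n)$ implies $(*_N)$.
\end{lemma}

\begin{proof}
Note that $N$ and $d_N$ are bounded by fixed powers of $n$. Let $Z_N$ be the zero set of $f_N$, which has at most $d_N^2$ points by \eqref{zeros}. Fix $z_0$ with $|\Im z_0|\le1/d_N$ and $\dist(z_0,Z_N)\ge e^{-\sqrt N}$. We will apply Lemma \ref{poles} to $A_N$.

\smallskip
\emph{The circle.} Consider the numbers $\dist(z_0+j\omega,\zeta)$ with $|j|\le N$ and $\zeta\in Z_n$. There are at most $(2N+1)d_n^2$ of them, and
\[
(2N+1)d_n^2\cdot2e^{-\sqrt n}<1/d_N .
\]
So some $r\in(0,1/d_N]$ differs from each of them by at least $e^{-\sqrt n}$. Let $D$ be the disc with center $z_0$ and radius $r$. For $z\in\partial D$ and $|j|\le N$ we have $\dist(z+j\omega,Z_n)\ge e^{-\sqrt n}$ and $|\Im z|\le2/d_N\le1/d_n$. By $(*_n)$,
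\begin{equation}\label{circle}
\|G_n(z+j\omega)\|_{\gamma_n}\le e^{n^{3/4}}\qquad(z\in\partial D,\ |j|\le N).
\end{equation}

\emph{The approximate inverse.} For $b\in\Lambda_N$, let $j_b$ be the point of $\Lambda_{N-n}$ nearest to $b$, and let $I_b=j_b+\Lambda_n$. Then $b\in I_b\subset\Lambda_N$, and $|a-b|>n$ for all $a\in\Lambda_N\setminus I_b$. Define a matrix $Q$ on $\Lambda_N$ by
\[
Q(z)(a,b)=\begin{cases}G_n(z+j_b\omega)(a-j_b,\,b-j_b)&\text{if }a\in I_b,\\0&\text{otherwise.}\end{cases}
\]
By Cramer's rule, $Q=Y\diag(\varphi_b)^{-1}$, where $Y$ is entire and $\varphi_b(z)=f_n(z+j_b\omega)$. By \eqref{circle}, on $\partial D$ no $\varphi_b$ vanishes and
\[
\|Q\|_{\gamma_N}\le\|Q\|_{\gamma_n}\le X:=\sqrt{2N+1}\,e^{n^{3/4}} .
\]
The matrix $R=A_NQ-I$ has two kinds of nonzero entries.
\begin{itemize}
\item If $a\in I_b$, then $R(a,b)=(v_N-v_n)(z+a\omega)\,Q(a,b)$. By \eqref{trunc}, this is at most $e^{-n}|Q(a,b)|$ in modulus.
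\item If $a\in\Lambda_N\setminus I_b$ is adjacent to $a'\in I_b$, then $R(a,b)=-\eps Q(a',b)$. Here $|a-b|=|a'-b|+1>n$. Since $\eps e^{\gamma_n}\le1$ and $\gamma_n-\gamma_N\ge\frac12n^{-1/5}$,
\[
e^{\gamma_N|a-b|}|R(a,b)|\le e^{-\frac12n^{4/5}}\,e^{\gamma_n|a'-b|}|Q(a',b)| .
\]
\end{itemize}
Therefore, on $\partial D$,
\[
\|R\|_{\gamma_N}\le\big(e^{-n}+e^{-\frac12n^{4/5}}\big)X\le\tfrac12 .
\]

\emph{The number of poles.} For $0<k\le2N$ we have $\|k\omega\|\ge\kappa(2N)^{-\tau}>2/d_N\ge2r$. So the discs $D+j\omega$, $|j|\le N$, are pairwise disjoint in $\C/2\pi\Z$. By \eqref{zeros}, all of them together contain at most $d_n^2$ zeros of $f_n$. Each $j$ occurs at most $n+1$ times among the $j_b$. Hence the number of zeros of $\prod_b\varphi_b$ in $D$ is at most
\[
(n+1)d_n^2\le d_n^3\le N^{1/5}.
\]

Lemma \ref{poles}, with the weight $\gamma_N$ and $\delta=e^{-\sqrt N}$, now gives
\[
\|G_N(z_0)\|_{\gamma_N}\le2\sqrt{2N+1}\,\exp\big(n^{3/4}+N^{7/10}\big)\le e^{N^{3/4}} .\qedhere
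\]
\end{proof}

The transversality condition is needed only to start the induction. We use it through a complex form of the {\L}ojasiewicz inequality.

\begin{lemma}\label{loj}
Let $N$ be large, $E\in\R$ and $|\Im z|\le1/d_N$. If $v_N-E$ has no zero in the disc $|w-z|<h:=e^{-\sqrt N}$, then $|v_N(z)-E|\ge e^{-N^{2/3}}$.
\end{lemma}

\begin{proof}
By \eqref{TC} and compactness, there are $m\ge1$ and $c>0$ such that $\max_{1\le j\le m}|v^{(j)}|\ge2c$ on $\T$. Write $z=x+iy$. Since $|e^{-ky}-1|\le2|k|/d_N$ for $|k|\le d_N$,
\[
|v_N^{(j)}(z)-v^{(j)}(x)|\le\frac2{d_N}\sum_k|k|^{j+1}|\hat v(k)|+\sum_{|k|>d_N}|k|^j|\hat v(k)| .
\]
The right side tends to $0$. So for large $N$ we have $|v_N^{(j)}(z)|\ge c$ for some $1\le j\le m$.

Suppose that $|v_N(z)-E|<e^{-N^{2/3}}$. The disc lies in the strip of \eqref{trunc}, so $|v_N-E|\le B':=2B+1$ on it. Thus $\log(B'/|v_N-E|)$ is harmonic and nonnegative there. By Harnack's inequality, on $|w-z|\le h/2$ it is at least one third of its value at $z$. Hence $|v_N(w)-E|\le B'e^{-N^{2/3}/3}$ on this smaller disc. Cauchy's estimate gives
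\[
c\le m!\,2^mB'\exp\big(m\sqrt N-\tfrac13N^{2/3}\big),
\]
which is false for large $N$.
\end{proof}

\begin{lemma}[The initial step]\label{init}
If $N$ is large and $\eps e^{\gamma+1}\le e^{-N}$, then $(*_N)$ holds for all $\omega$ and $E$.
\end{lemma}

\begin{proof}
Let $Z_N$ be the set of $z$ such that $v_N(z+a\omega)=E$ for some $a\in\Lambda_N$. It has at most $2(2N+1)d_N\le d_N^2$ points. For $z$ as in $(*_N)$, put $Q=\diag(v_N(z+a\omega)-E)^{-1}$. By Lemma \ref{loj},
\[
\|Q\|_{\gamma_N}\le\sqrt{2N+1}\,e^{N^{2/3}}\le\tfrac12e^{N^{3/4}} .
\]
Also $\|A_NQ-I\|_{\gamma_N}=\|\eps\Delta Q\|_{\gamma_N}\le2\eps e^{\gamma+1}\|Q\|_{\gamma_N}\le\frac12$. Now apply \eqref{neumann}.
\end{proof}

Fix $N_0$ so large that Lemmas \ref{ind} and \ref{init} apply from that scale on. For the rest of the paper, set
\[
N_1=d_{N_0}^{15},\qquad C_0=N_1+1,\qquad\lambda\ge\lambda_0=e^{2C_0},\qquad\gamma=\log\lambda-C_0\ge2 .
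\]

\begin{theorem}[LDT]\label{LDT}
Let $N\ge N_0$, $\omega\in\cD_N$ and $E\in\R$. There is a set $\Omega_N(\omega,E)\subset\T$, which is a union of at most $d_N^2$ arcs of length at most $2e^{-\sqrt N}$, such that
\[
\|G_N(x)\|_\gamma\le e^{N^{3/4}}\qquad\text{for all }x\in\T\setminus\Omega_N(\omega,E).
\]
In particular, $\mes\Omega_N(\omega,E)\le d_N^2e^{-\sqrt N}$.
\end{theorem}

\begin{proof}
We have $\eps e^{\gamma+1}=e^{-N_1}$, so Lemma \ref{init} gives $(*_N)$ for $N_0\le N\le N_1$. If $N>N_1$, the integer $n$ with $d_n^{15}\le N<d_{n+1}^{15}$ satisfies $N_0\le n<N$, and $\cD_N\subset\cD_n$. By Lemma \ref{ind} and induction, $(*_N)$ holds for all $N\ge N_0$. Take for $\Omega_N$ the set of $x\in\T$ with $\dist(x,Z_N)<e^{-\sqrt N}$.
\end{proof}

We now return to the untruncated potential. Call $(x,E)$ \emph{$N$-regular} if $\cG=(\cH_N(x)-E)^{-1}$ exists and $\|\cG\|_\gamma\le4e^{N^{3/4}}$. For large $N$ this implies, because $\gamma\ge2$, that
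\begin{equation}\label{edge}
|\cG(0,\pm N)|=|\cG(\pm N,0)|\le\tfrac12e^{-N}.
\end{equation}
The matrices $\cH_N(x)-E$ and $A_N(x,\omega,E')$ differ by a diagonal matrix of norm at most $e^{-N}+|E-E'|$. So \eqref{neumann} shows that, for large $N$,
\begin{equation}\label{stable}
\begin{gathered}
\|G_N(x,\omega,E')\|_\gamma\le2e^{N^{3/4}}\ \text{ and }\ |E-E'|\le e^{-N/2}\\
\Longrightarrow\quad(x,E)\text{ is $N$-regular}.
\end{gathered}
\end{equation}
In particular, $(x,E)$ is $N$-regular whenever $x\notin\Omega_N(\omega,E)$.

\begin{proof}[Proof of the statement {\rm(P)}]
The upper left entry of $M_{2N+1}(x-(N+1)\omega,\lambda E)$ is $\lambda^{2N+1}\det(\cH_N(x)-E)$. For $x\notin\Omega_N(\omega,E)$, Cramer's rule and \eqref{corner} show that its modulus is
\[
\frac{\lambda}{|\cG(-N,N)|}\ge\tfrac14\,e^{2\gamma N-N^{3/4}} .
\]
For the remaining $x$ we use $\log\|M_{2N+1}\|\ge0$. Since $\mes\Omega_N\to0$, integrating gives $L(\lambda E)\ge\gamma=\log\lambda-C_0$.
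\end{proof}

\section{Proof of the main result. Final remarks}

\begin{proof}[Proof of the statement {\rm(C)}]
Let $N$ be large and $x\notin\Omega_N(\omega,E)$. Let $\psi=\cG\delta_0$, extended by zero outside $\Lambda_N$. Then
\[
\delta_0=(\cH(x)-E)\psi+\eps\psi_N\delta_{N+1}+\eps\psi_{-N}\delta_{-N-1}.
\]
Apply the spectral projection $\chi$ of $\cH(x)$ for the interval $[E-e^{-N},E+e^{-N}]$. By \eqref{edge},
\[
\|\chi\delta_0\|\le e^{-N}\cdot4e^{N^{3/4}}+e^{-N}\le e^{-N/2}.
\]
For the remaining $x$ we use $\|\chi\delta_0\|\le1$. By \eqref{dos}, and since $\lambda\ge1$, every interval of length $2e^{-N}$ has $\mu$-measure at most $e^{-N}+d_N^2e^{-\sqrt N}$. Taking $N=\lfloor|\log t|\rfloor$, we obtain
\begin{equation}\label{wegner}
\mu([E-t,E+t])\le Ce^{-\frac12|\log t|^{1/2}}\qquad(E\in\R,\ 0<t<1).
\end{equation}
This proves the statement for $\cN$.

For $0<u<1$ let $L^u(E)=\int\log\max(|E-E'|,u)\,d\mu(E')$. This function is Lipschitz with constant $1/u$. By the Thouless formula and \eqref{wegner},
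\[
0\le L^u(E)-L(E)=\int_0^u\mu([E-t,E+t])\,\frac{dt}t\le Ce^{-\frac13|\log u|^{1/2}} .
\]
If $|E-E'|=t<1$, the choice $u=\sqrt t$ gives $|L(E)-L(E')|\le\sqrt t+Ce^{-\frac15|\log t|^{1/2}}$, as required.
\end{proof}

To eliminate double resonances we use an elementary lemma of Bourgain and Goldstein \cite[Lemma 6.1]{BG}. We include their argument. A single point counts as an arc.

\begin{lemma}\label{lines}
Let $S\subset\T^2$ be a Borel set with $\mes S\le\eta^2$, where $\eta>0$. Assume that for a.e.\ $x$ the section $S^x=\{\omega:(\omega,x)\in S\}$ is a union of at most $m$ arcs. Then, for $x_0\in\T$ and any integer $K\ge1$,
\[
\mes\{\omega:(\omega,x_0+\ell\omega)\in S\text{ for some }K\le|\ell|\le4K\}\le\frac mK+CK^4\eta ,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
After translating and rescaling, we may take $x_0=0$ and $\T=\R/\Z$. We may also assume $\eta<1/(4K)$. Let $\nu(x)\le32K^2$ be the number of pairs $(\ell,\omega)$ with $K\le|\ell|\le4K$, $\ell\omega=x$ and $\omega\in S^x$. By the changes of variable $x=\ell\omega$, the measure in question is at most $K^{-1}\int\nu(x)\,dx$.

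Outside a set of $x$ of measure at most $\eta$, the section $S^x$ consists of at most $m$ arcs, each of length at most $\eta$. If $\nu(x)>m$ for such an $x$, then two distinct pairs $(\ell,\omega)$ and $(\ell',\omega')$ satisfy $\|\omega-\omega'\|\le\eta$. We have $\ell\ne\ell'$, because distinct solutions of $\ell\omega=x$ are at least $1/(4K)$ apart. Moreover,
\[
\|(\ell'-\ell)x\|=\|\ell\ell'(\omega-\omega')\|\le16K^2\eta .
\]
As $0<|\ell'-\ell|\le8K$, this confines $x$ to a set of measure at most $256K^3\eta$. Hence $\int\nu\,dx\le m+32K^2(\eta+256K^3\eta)$.
\end{proof}

\begin{proof}[Proof of the statement {\rm(AL)}]
Fix $x_0$ and $\lambda$. For large $N$, write
\[
d=d_N,\qquad J=d^3,\qquad K=d^{13}.
\]

\emph{Step 1: the excluded frequencies.} For $1\le j\le J$, let $T_j(\omega)$ be the matrix $\diag(v_N(x_0+a\omega))-\eps\Delta$ on $\Lambda_{j-1}$. The direct sum $T(\omega)$ of these matrices is real symmetric of size $J^2=d^6$. Its ordered eigenvalues $E_i(\omega)$ are continuous in $\omega$. For real $x,\omega,E$, put
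\[
F(x,\omega,E)=\|\adj A_N(x,\omega,E)\|_\gamma^2-\theta^2f_N(x,\omega,E)^2,
\]
where $\theta\in[e^{N^{3/4}},2e^{N^{3/4}}]$ will be chosen below. The first term is positive by \eqref{corner}. So $F\le0$ exactly when $G_N$ exists and $\|G_N\|_\gamma\le\theta$. Define
\[
S_N=\{(\omega,x):\ \omega\in\cD_N\text{ and }F(x,\omega,E_i(\omega))>0\text{ for some }i\}.
\]
By Theorem \ref{LDT} and Fubini's theorem, $\mes S_N\le d^8e^{-\sqrt N}$.

To describe the sections of $S_N$, consider
\[
\Pi(x,\omega)=\prod_iF(x,\omega,E_i(\omega))=\det F(x,\omega,T(\omega)).
\]
Here $F$ is a polynomial in $E$ of degree at most $d$. Its coefficients are trigonometric polynomials in $(x,\omega)$, of degree at most $d^3$ in $\omega$. The entries of $T(\omega)$ have degree at most $d^4$. So $\Pi$ is a trigonometric polynomial in $(x,\omega)$, of degree at most $d^6(d^3+d^5)\le2d^{11}$ in $\omega$.

Each factor of $\Pi(0,0)$ vanishes for at most one $\theta>0$, so we can choose $\theta$ with $\Pi(0,0)\ne0$. Then for all but finitely many $x$ we have $\Pi(x,0)\ne0$, and $\Pi(x,\cdot)$ has at most $4d^{11}$ zeros. Remove from $\T$ these zeros and the boundary points of $\cD_N$, of which there are at most $2N(2N+1)$. Each remaining arc lies inside or outside $\cD_N$, and on it every factor of $\Pi$ has constant sign. Hence $S_N^x$ is a union of at most $d^{12}$ arcs.

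By Lemma \ref{lines}, the condition
\begin{equation}\label{nodouble}
(\omega,x_0+\ell\omega)\notin S_N\qquad\text{for all }K\le|\ell|\le4K
\end{equation}
fails on a set of $\omega$ of measure at most $d^{-1}+Cd^{56}e^{-\sqrt N/2}$. This is summable in $N$. By the Borel--Cantelli lemma, a.e.\ $\omega\in DC_{\kappa,\tau}$ satisfies \eqref{nodouble} for all but finitely many $N$. Fix such an $\omega$.

\smallskip
\emph{Step 2: locating the energy.} Shnol's theorem (see \cite{DF}) states that for spectrally almost every $E$, the equation $\cH(x_0)\psi=E\psi$ has a nonzero solution with $|\psi_\ell|\le C_\psi(1+|\ell|)$. It is therefore enough to show that every such solution decays exponentially. From here on, how large $N$ is may also depend on $\omega$ and $\psi$.

Restrict the equation to $\ell+\Lambda_N$, apply $\cG$, and use \eqref{edge}. This gives
\begin{equation}\label{poisson}
|\psi_\ell|\le e^{-N}\max_\pm|\psi_{\ell\pm(N+1)}|\qquad\text{if $(x_0+\ell\omega,E)$ is $N$-regular.}
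\end{equation}
Since $\kappa(2J)^{-\tau}>2e^{-\sqrt N}$, each arc of $\Omega_N(\omega,E)$ contains at most one of the points $x_0+\ell\omega$ with $|\ell|\le J$. So at most $d^2$ of these points lie in $\Omega_N(\omega,E)$, and there is $j\in[J/2,J]$ such that neither of $x_0\pm j\omega$ does. By \eqref{poisson}, $|\psi_{\pm j}|\le2C_\psi Je^{-N}$.

Let $\phi$ be the restriction of $\psi$ to $\Lambda_{j-1}$. Then $\|\phi\|\ge\max(|\psi_0|,|\psi_1|)>0$, so
\[
\|(T_j(\omega)-E)\phi\|\le e^{-N}\|\phi\|+|\psi_j|+|\psi_{-j}|\le e^{-N/2}\|\phi\| .
\]
As $T_j(\omega)$ is symmetric, $|E-E_i(\omega)|\le e^{-N/2}$ for some $i$.

\smallskip
\emph{Step 3: decay.} Let $K\le|\ell|\le4K$. By \eqref{nodouble}, $F(x_0+\ell\omega,\omega,E_i(\omega))\le0$. By \eqref{stable} with $E'=E_i(\omega)$, the pair $(x_0+\ell\omega,E)$ is $N$-regular. Starting from any $\ell$ with $2K\le|\ell|\le3K$, we can thus iterate \eqref{poisson} $\lfloor K/(N+1)\rfloor$ times, and we get
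\[
|\psi_\ell|\le C_\psi(1+4K)\,e^{-N\lfloor K/(N+1)\rfloor}\le e^{-K/2}\le e^{-|\ell|/6}.
\]
Since $d_{N+1}/d_N\to1$, the ranges $2d_N^{13}\le|\ell|\le3d_N^{13}$ cover all sufficiently large $|\ell|$. This completes the proof of Theorem \ref{main}.
\end{proof}

\begin{remark}\rm
The method of \cite{K1} requires truncations of polynomial degree (see Remark 5.1 there), and that paper asks about classes wider than Gevrey. The proof above has more room. Besides the smoothness of $v$ and \eqref{TC}, it uses only the following properties of the increasing sequence $d_N$, for large $N$ and $n$:
\begin{itemize}
\item the tail bound \eqref{tail};
\item $d_N\ge N^q$ for some integer $q>\tau$;
\item $\log d_N=o(\sqrt n)$, uniformly for $N<d_{n+1}^{15}$;
\item $d_{N+1}/d_N\to1$.
\end{itemize}
Suppose that $|\hat v(k)|\le M\exp(-e^{(\log|k|)^\alpha})$ for $k\ne0$, where $0<\alpha<1$. This is weaker than every Gevrey condition. All four properties then hold for $d_N=\lceil e^{(\log N)^p}\rceil$ with $p>1/\alpha$; for the third, note that $\log d_N=O((\log n)^{p^2})$. So Theorem \ref{main} remains true for such $v$ satisfying \eqref{TC}, with the same proof.
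\end{remark}

\begin{remark}\rm
The argument is perturbative, since $\lambda_0$ depends on $\kappa$. It does not give H\"older continuity, because our bound on the number of poles grows with the scale. It also relies on the phase being one-dimensional, both in the choice of the circle and in the count of zeros, so it does not cover the models of \cite{K2}.
\end{remark}

\end{document}
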